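\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bk}{\mathbb{K}}
\newcommand{\modm}{\mathcal{M}}
\newcommand{\cw}{\mathcal{W}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cn}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\gf}{\mathsf{F}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\odd}{odd}

\begin{document}

\title{All linear relations between Weil-Petersson volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Do and Norbury expressed the Weil-Petersson volume polynomial $V_{g,n+1}$ and its first two derivatives at the boundary length $2\pi i$ in terms of $V_{g,n}$. We prove that these three relations generate every linear relation, with coefficients polynomial in the genus, between values, derivatives and iterated integrals of the volume polynomials at arbitrary complex lengths. We also prove that the genus generating series of the volumes at lengths other than $\pm2\pi i$ satisfy no algebraic differential equation, singly or jointly.
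\end{abstract}

\maketitle

\section{Introduction}

Let $\modm_{g,n}({\bf L})$ denote the moduli space of hyperbolic surfaces of genus $g$ with $n$ labeled geodesic boundaries of lengths ${\bf L}=(L_1,\dots,L_n)$, and let $V_{g,n}({\bf L})$ be its Weil-Petersson volume. Volumes are taken in the orbifold sense, so that $V_{1,1}(L)=(L^2+4\pi^2)/48$.

\begin{theorem}[Mirzakhani \cite{MirSim,MirWei}]\label{th:mirz}
For $2g-2+n>0$,
\[
V_{g,n}({\bf L})=\int_{\overline{\modm}_{g,n}}\exp\Big(2\pi^2\kappa_1+\frac12\sum_jL_j^2\psi_j\Big).
\]
This is a polynomial of degree $3g-3+n$ in the $L_j^2$, in which every monomial of at most that degree has a positive coefficient.
\end{theorem}

A polynomial can be evaluated at complex lengths. Do and Norbury \cite{DN} discovered that the length $2\pi i$, formally a cone point of angle $2\pi$, removes a boundary component:
\begin{align}
V_{g,n+1}({\bf L},2\pi i)&=\sum_{j=1}^n\int_0^{L_j}L_jV_{g,n}({\bf L})\,dL_j,\label{eq:string}\\
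\frac{\partial V_{g,n+1}}{\partial L_{n+1}}({\bf L},2\pi i)&=2\pi i(2g-2+n)V_{g,n}({\bf L}),\label{eq:dilaton}\\
\frac{\partial^2V_{g,n+1}}{\partial L_{n+1}^2}({\bf L},2\pi i)&=\big(\mathcal E-(4g-4+n)\big)V_{g,n}({\bf L}),\label{eq:second}
\end{align}
where $\mathcal E=\sum L_j\,\partial/\partial L_j$. The first two relations are their main theorem. The third is from their Section 4.2, where the first arXiv version has a stray factor $2\pi i$. In that section they ask for similar expressions for the higher derivatives.

Later work has explained and extended these relations. Anagnostou, Mullane and Norbury \cite{AMN} derived (\ref{eq:string}) by wall-crossing for cone surfaces. Du \cite{Du} rewrote Mirzakhani's recursion as a formula, quadratic in lower volumes, that gives all even order derivatives of $L_{n+1}V_{g,n+1}$ at $2\pi i$. Sauvaget \cite{Sau} obtained both (\ref{eq:string}) and Du's formula from flat geometry. The work closest to ours is that of Johnson \cite{Joh}. He continued (\ref{eq:string})--(\ref{eq:second}) to a tower of identities whose higher members involve volumes decorated by $\kappa$ classes, and argued that in large genus the polynomial $V_{g,n}$ does not suffice to replace these.

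In this paper we determine all linear relations, at all lengths, allowing any numbers of boundaries and shifts of the genus. On even polynomials in $L$ put
\[
\partial=\frac1L\frac{d}{dL},\qquad \partial^{-1}=\int_0^LL\,(\,\cdot\,)\,dL .
\]
A \emph{label} is a pair $(c,k)$, where $c\in\bc$ is taken up to sign, $k\in\bz$, and $k\geq0$ if $c=0$. A multiset $M$ of $n\geq0$ labels $(c_j,k_j)$ defines the \emph{special value}
\[
V_g[M]=\big(\partial_1^{k_1}\cdots\partial_n^{k_n}V_{g,n}\big)(c_1,\dots,c_n),\qquad g\geq2 .
\]
Volumes, their coefficients, and both sides of (\ref{eq:string})--(\ref{eq:second}) at any ${\bf L}$ are linear combinations of special values. Call $M$ \emph{reduced} if it contains none of $(2\pi i,0)$, $(2\pi i,1)$, $(2\pi i,2)$.

\begin{theorem}\label{th:linear}
\begin{enumerate}
\item[(i)] The relations (\ref{eq:string})--(\ref{eq:second}) express each special value as a linear combination of reduced ones, with coefficients in $\bc[g]$.
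\item[(ii)] Let $(M_l,h_l)$ be finitely many distinct pairs, with $M_l$ reduced and $h_l\in\bz$, and let $p_l\in\bc[g]$ be not all zero. Then
\[
\sum_lp_l(g)\,V_{g-h_l}[M_l]\neq0\quad\text{for all but finitely many }g.
\]
\end{enumerate}
Hence a linear relation between special values, with coefficients in $\bc[g]$, holds for infinitely many $g$ if and only if it follows from (\ref{eq:string})--(\ref{eq:second}).
\end{theorem}

In particular there is no relation of this kind for the third or any higher derivative, nor at any other length. For the volumes themselves, and for surfaces with one boundary, we can treat non-linear relations too.

\begin{theorem}\label{th:nonlinear}
Let $M$ range over the following multisets:
\begin{enumerate}
\item[(a)] $\{(c_1,0),\dots,(c_n,0)\}$, where $n\geq0$ and no $c_j$ is $\pm2\pi i$;
\item[(b)] single labels other than $(2\pi i,1)$ and $(2\pi i,2m)$, $m\geq0$.
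\end{enumerate}
The series $\sum_{g\geq2}V_g[M]\,t^g$ and all their derivatives in $t$ are algebraically independent over $\bc(t)$.
\end{theorem}

For example, $\sum V_{g,0}t^g$ satisfies no algebraic differential equation. Each label excluded in (b) does give a relation, by (\ref{eq:string}), (\ref{eq:dilaton}) or Du's formula, so Theorem~\ref{th:nonlinear} is optimal for one boundary.

The proofs use large genus asymptotics and the transcendence of $\pi$. In Section~\ref{sec:vol} we express the asymptotic expansion of the volumes as a Gaussian integral, centred at $\pi$, of the KdV vertex operator. A relation between volumes gives a relation between these integrals, in which $\pi$ may be replaced by a variable. In Section~\ref{sec:proof} we expand in this variable and obtain a Lie algebra that acts on the set of relations. It is large enough to rule out anything beyond (\ref{eq:string})--(\ref{eq:second}). Section~\ref{sec:use} contains applications and the proof of Theorem~\ref{th:nonlinear}.

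\section{The volume polynomials}\label{sec:vol}

\subsection{Special values.}
Put
\[
v_{g,n}(\ell_1,\dots,\ell_n)=(2\pi)^{-(6g-6+2n)}V_{g,n}(2\pi\ell_1,\dots,2\pi\ell_n).
\]
This polynomial has rational coefficients. Until Section~\ref{sec:use}, labels and $\partial$ refer to the variable $\ell$, so the distinguished length is $i$. The resulting special value $v_g[M]$ is the old one multiplied by $(2\pi)^{-6g}$ and by a non-zero constant depending on $M$.

We encode a linear functional $w$ on even polynomials in $\ell$ by the odd series $f(z)=w(\sinh(\ell z)/\ell)$, and write
\[
\langle f_1\cdots f_n\rangle_g=(w_1\otimes\dots\otimes w_n)\,v_{g,n}.
\]
Let $e_{c,k}$ be the series that encodes the label $(c,k)$, and let $\cw$ be the span of all the $e_{c,k}$. With $S(z)=\sin z-z\cos z$ we have
\[
e_{0,k}=\frac{z^{2k+1}}{(2k+1)!!},\qquad e_{i,0}=\sin z,\qquad e_{i,1}=S,\qquad e_{i,2}=3S-z^2\sin z.
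\]
Composing $w$ with $\ell^2\partial^2+3\partial$, $\ell^2\partial+1$ or $\partial^{-1}$ replaces $f$ by $z^2f$, $zf'$ or $(f'-f'(0))/z$ respectively. These operations preserve $\cw$, because $\partial^k\ell^2=\ell^2\partial^k+2k\partial^{k-1}$ for all $k\in\bz$ and $\partial^{-1}\partial p=p-p(0)$.

Consider finite sums $\sum_c\rho_c(z)e^{cz}$ whose coefficients are Laurent series in $z^{-1}$ over some field. Say that such a sum has \emph{sine type} if it equals $A(z)\sin z+\rho(z)$ for Laurent series $A$ and $\rho$.

\begin{lemma}\label{le:sine}
Each $e_{c,k}$ is such a sum, with Laurent polynomial coefficients. The $e_{c,k}$ are linearly independent. Suppose that a non-zero combination of the $e_{c,k}$ with $c\neq0$, with constant coefficients, has sine type. Then it equals $A(z)\sin z$ for an even polynomial $A$, and the label $(i,\deg A)$ occurs in it.
\end{lemma}

\begin{proof}
Let $c\neq0$. For $k\geq0$, $e_{c,k}$ is a derivative of $\sinh(\ell z)/\ell$ in $\ell$. For $k<0$, it is $(z^{-1}d/dz)^{|k|}(\sinh(cz)/c)$ with its polar part at $0$ removed. In both cases only the exponents $0,\pm c$ appear, and the coefficient of $e^{cz}$ has degree exactly $k$. This gives independence, and shows that a combination of sine type involves only labels $(i,k)$.

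By induction, for $k<0$ the coefficient of $\cos z$ in $e_{i,k}$ has a pole of order exactly $2|k|-1$. For $k\geq0$, $e_{i,k}$ lies in $\bq[z]\sin z+\bq[z]\cos z$. So no negative $k$ occurs, the combination is $A\sin z$ with $A$ an even polynomial, and $\deg A$ is the largest $k$ that occurs.
\end{proof}

\subsection{The generating function.}
Write $f=\sum T_az^a$, where $a$ runs over the positive odd integers, and set
\[
F(f)=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\langle f^n\rangle_g,\qquad Z=e^F.
\]
Then $F=O(\hbar)$, and the coefficient of each power of $\hbar$ is a rational polynomial in finitely many $T_a$. Let $D_u$ be the derivative in the direction $u$, and put $D_a=D_{z^a}$. For odd $a>0$ put $J_a=D_a$ and $J_{-a}=aT_a$, and for even $a$ put $J_a=0$. Define
\[
\cl_m=\frac14\sum_{a+b=2m}:\!J_aJ_b\!:+\frac{\delta_{m,0}}{16}-\frac1{2\hbar}D_{z^{2m+2}\sin z},\qquad m\geq-1,
\]
where normal ordering puts derivatives on the right.

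By Theorem~\ref{th:mirz} and \cite{MaZ}, $Z$ is the Witten-Kontsevich partition function, in the times $t_d=(2d+1)!!\,T_{2d+1}$, translated by $f\mapsto f+(z^3/3-S)/\hbar$. By the Witten-Kontsevich theorem \cite{Wit,Kon}, see also \cite{MS}, it is a tau function of the KdV hierarchy and satisfies the translated Virasoro constraints. Together with (\ref{eq:dilaton}) this gives
\begin{equation}\label{eq:three}
\cl_mZ=0,\qquad D_1^4F+6(D_1^2F)^2=4D_1D_3F,\qquad D_SF=\hbar^2\partial_\hbar F+\frac{\hbar}{24}.
\end{equation}

A \emph{formal function on $\cw$} is a sequence of symmetric multilinear forms on $\cw$, thought of as Taylor coefficients at $0$. The equations (\ref{eq:three}) make sense for formal functions. Indeed, the part $\sum aT_aD_{a+2m}$ of $2\cl_m$ is the derivative along the vector field $f\mapsto z^{2m+1}f'$, with any polar part dropped, and this preserves $\cw$. Each Taylor coefficient of $Z^{-1}\cl_mZ$ is a polynomial in finitely many Taylor coefficients of $F$.

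For $g\geq2$, the constraints $\cl_{-1}$, $\cl_0$ and the last equation in (\ref{eq:three}) read
\begin{align*}
\langle\sin z\cdot f_1\cdots f_n\rangle_g&=\sum_j\Big\langle f_1\cdots\frac{f_j'-f_j'(0)}{z}\cdots f_n\Big\rangle_g,\\
\langle z^2\sin z\cdot f_1\cdots f_n\rangle_g&=\sum_j\langle f_1\cdots(zf_j')\cdots f_n\rangle_g,\\
\langle S\cdot f_1\cdots f_n\rangle_g&=(2g-2+n)\langle f_1\cdots f_n\rangle_g .
\end{align*}
These are equivalent to (\ref{eq:string})--(\ref{eq:second}). They turn a special value that is not reduced into a combination of special values with fewer labels. This proves Theorem~\ref{th:linear}(i).

The vertex operator is
\[
X(z)=\exp\Big(2\sum_aT_az^a\Big)\exp\Big(-2\sum_a\frac{z^{-a}}aD_a\Big).
\]
We use the following standard identities \cite{LW,MJD}, in which $a$ is any odd integer:
\begin{gather}
[J_a,X(z)]=2z^aX(z),\qquad X(z)X(z')=\Big(\frac{1-z'/z}{1+z'/z}\Big)^2:\!X(z)X(z')\!:,\label{eq:ope}\\
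z^{-1}[\cl_m,X(z)]=\frac12\Big(\partial_z-\frac{2S'(z)}\hbar\Big)\big(z^{2m}X(z)\big).\label{eq:LX}
\end{gather}
The term with $S'=z\sin z$ comes from $[D_u,X(z)]=2u(z)X(z)$. Put $G=X(z)Z/Z$. This is $e^{2f(z)}$ times an element of $1+\hbar\,\bq[z^{-1},T_1,T_3,\dots][[\hbar]]$. Since $X(z)$ is an infinitesimal symmetry of the KdV hierarchy \cite{MJD}, $G$ solves the linearisation at $F$ of the second equation in (\ref{eq:three}).

\subsection{Large genus.}
Call an even or odd series $b=\sum b_m\hbar^m\in\bc((\hbar))$ \emph{tame} if there is an asymptotic expansion
\[
b_m\sim\sum_{k\geq k_0}\gamma_k\,(2\pi)^{k-m}\,\Gamma(m-k-\tfrac12)
\]
as $m\to\infty$ through the integers of the same parity as $b$. Put $\Delta b=\sum\gamma_k\hbar^k$, and extend both notions to sums of an even and an odd series. The map $\Delta$ kills Laurent polynomials and commutes with multiplication by $\hbar$. The functional equation of $\Gamma$ gives
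\begin{equation}\label{eq:DeltaD}
\Delta(\hbar^2\partial_\hbar b)=(2\pi+\hbar/2+\hbar^2\partial_\hbar)\Delta b .
\end{equation}

Tame series form a ring on which $\Delta$ is a derivation. This is \'Ecalle's alien derivative, in the elementary form of Borinsky \cite{Bor}. To check it, we may assume that $b$ and $b'$ are power series with $k_0=0$. By log-convexity of $\Gamma$, the terms $b_jb'_{m-j}$ with $N\leq j\leq m-N$ have sum $O(m(2\pi)^{-m}\Gamma(m-N-\frac12))$. The remaining terms give the Leibniz rule, and $N$ is arbitrary.

We need two asymptotic results, both for fixed $n$ and $g\to\infty$.
\begin{itemize}
\item Mirzakhani and Zograf \cite[Theorem 1.2]{MZ} proved that $V_{g,n}({\bf 0})$ is $(2g-3+n)!\,(4\pi^2)^{2g-3+n}g^{-1/2}$ times a complete asymptotic series in $1/g$ with positive constant term.
\item Anantharaman and Monk \cite[Corollary 1.4]{AM} proved that $V_{g,n}({\bf L})/V_{g,n}({\bf 0})$ has a complete asymptotic expansion in $1/g$, locally uniformly for $L_j\geq0$. Each coefficient is a sum of even polynomials multiplied by factors $\cosh(L_j/2)$ or $\sinh(L_j/2)/L_j$, with at most one factor for each $j$.
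\end{itemize}

The second expansion holds locally uniformly on $\bc^n$. Indeed, the remainder after the term in $g^{-N}$ is entire. It is locally bounded uniformly in $g$, because $V_{g,n}$ has positive coefficients, and it is $O(g^{-N-1})$ on $[0,1]^n$. Apply the two-constants theorem in each variable. On a given compact set the remainder is then $O(g^{-\alpha(N+1)})$, with $\alpha>0$ independent of $N$. As $N$ is arbitrary, the claim follows.

Hence every Taylor coefficient of $F$ on $\cw$ is tame, and applying $\Delta$ to each one defines a non-zero formal function $\Delta F$. It is \emph{admissible}, by which we mean that it has the form $\sum_{k\geq0}\hbar^k\Phi^{(k)}$ with the following property. The $n$th Taylor coefficient of $\Phi^{(k)}$ is obtained by applying the functionals to a symmetric entire function $\Phi^{(k)}_n(\ell_1,\dots,\ell_n)$, even in each variable, such that
\[
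\ell_1\Phi^{(k)}_n=p_0+p_+e^{\pi\ell_1}+p_-e^{-\pi\ell_1}
\]
with $p_0,p_\pm$ polynomial in $\ell_1$.

To identify $\Delta F$, let $\zeta$ be a variable and put $z=\zeta+\epsilon$ and
\[
\nu=-\frac{\hbar}{2\zeta},\qquad\Omega=2\zeta(1-\cos\epsilon)+2(\sin\epsilon-\epsilon\cos\epsilon).
\]
Let $\ci[H]$ be the formal Gaussian expansion of $\int e^{\Omega/\hbar}H\,d\epsilon$. That is, expand $e^{(\Omega-\zeta\epsilon^2)/\hbar}H$ and replace each $\epsilon^j$ by the $j$th moment $\mathsf m_j$ of a centred Gaussian of variance $\nu$. The exponent lies in $\nu^{-1}\epsilon^3\bq[\zeta^{-1}][[\epsilon]]$, so
\begin{equation}\label{eq:moments}
\ci[\epsilon^j]=\mathsf m_j+\sum_{l>j/2}q_{j,l}\,\nu^l,\qquad q_{j,l}\in\bq[\zeta^{-1}].
\end{equation}
Integration by parts, and differentiation of the integral with its normalising factor $\hbar^{-1/2}$, give
\begin{equation}\label{eq:parts}
\ci[\hbar\,\partial_\epsilon H+2z\sin\epsilon\,H]=0,\qquad
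\hbar^2\partial_\hbar\,\ci[H]=\ci[(\hbar^2\partial_\hbar-\Omega-\hbar/2)H].
\end{equation}
When $\zeta=\pi$ we have $\Omega=2\pi-2S(z)$. Put
\[
\Psi=\pi\,\ci[G/z]\big|_{\zeta=\pi}=e^{2f(\pi)}+O(\hbar).
\]

The next lemma is the one-instanton formula predicted by Saad, Shenker and Stanford \cite{SSS}, and developed to all orders in \cite{EGGLS} under a resurgence hypothesis. We include a proof.

\begin{lemma}\label{le:instanton}
$\Delta F=C\Psi$ for a constant $C\neq0$.
\end{lemma}

\begin{proof}
Apply $\Delta$ to (\ref{eq:three}) and use (\ref{eq:DeltaD}). This shows that $\Phi=\Delta F$ solves
\begin{gather}
\cl_m(Z\Phi)=0,\qquad\big(D_1^4+12(D_1^2F)D_1^2-4D_1D_3\big)\Phi=0,\label{eq:lin1}\\
(D_S-\hbar^2\partial_\hbar-\hbar/2-2\pi)\Phi=0.\label{eq:lin2}
\end{gather}
The function $\Psi$ solves the same equations. The first follows from (\ref{eq:LX}) and (\ref{eq:parts}), and the second holds for $G$. The third follows from $(D_S-\hbar^2\partial_\hbar)G=2S(z)G$ and (\ref{eq:parts}). Also $\Psi$ is admissible, since each of its coefficients is $e^{2f(\pi)}$ times a polynomial in the $T_a$ and the derivatives of $f$ at $\pi$. It remains to show that the admissible solutions form a line.

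Let $\Phi=O(\hbar^k)$ be an admissible solution of (\ref{eq:lin1}). The lowest order term of the first equation is $D_{z^{2m+2}\sin z}\Phi^{(k)}=0$, for all $m\geq-1$. This says that all even order derivatives of $\ell_1\Phi_n^{(k)}$ vanish at $\ell_1=i$. So this function is odd about both $0$ and $i$, and hence has period $2i$. By admissibility it is a multiple of $\sinh\pi\ell_1$. By symmetry,
\[
\Phi^{(k)}=\sum_{n\geq0}\gamma_n\frac{(2f(\pi))^n}{n!}
\]
for constants $\gamma_n$. The lowest order term of the second equation gives $\gamma_4=\gamma_2$.

Now suppose that $\Phi$ also solves (\ref{eq:lin2}) and that $\Phi^{(k)}\neq0$. Since $S(\pi)=\pi$, all $\gamma_n$ equal one constant $\gamma\neq0$. Then $\Phi'=\Phi-\gamma\hbar^k\Psi$ is an admissible solution of (\ref{eq:lin1}) that is $O(\hbar^{k+1})$. Let $\gamma_n'$ be its constants in order $k+1$. The operator in (\ref{eq:lin2}) sends $\Phi'$ to $k\gamma\hbar^{k+1}\Psi$, so $2\pi(\gamma'_{n+1}-\gamma'_n)=k\gamma$. As $\gamma_4'=\gamma_2'$, we get $k=0$. Thus an admissible solution is determined by the single constant $\Phi_0^{(0)}$.
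\end{proof}

\section{Symmetries of the set of relations}\label{sec:proof}

\subsection{Vertex operators.}
Fix a subfield $\Bbbk\subset\bc$ that contains $i$ and over which $\pi$ is transcendental. Put $B=\Bbbk[\hbar^{\pm1}]$ and $\bk=\Bbbk((\hbar))$. Fix distinct series $u_1,\dots,u_r$ among the $e_{c,k}$ with $0\neq c\in\Bbbk$. We now take
\[
f=\sum_aT_az^a+\sum_qs_qu_q,
\]
so that $F\in\bk[[{\bf T},{\bf s}]]$. From here on $J_a$, $X(z)$ and $G$ are formed with these coordinates $T_a$. The series previously called $G$ becomes $\exp(2\sum s_qu_q(z))\,G$. We write $|_0$ for evaluation at ${\bf T}={\bf s}=0$.

Let $\gf$ be a generic power series in $({\bf T},{\bf s})$, and let $\cR$ be the polynomial ring over $B$ in its Taylor coefficients $y_\alpha=\partial^\alpha\gf|_0$. Let $\ev:\cR\to\bk$ be the substitution $\gf=F$, and put
\[
\cn=\{R\in\cR\mid\Delta(\ev R)=0\}\supset\ker\ev .
\]
To $R\in\cR$ we attach the constant coefficient operator
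\[
P_R=\sum_\alpha\ev(\partial R/\partial y_\alpha)\,\partial^\alpha .
\]

Write $\CT$ and $\Res$ for the coefficients of $z^0$ and $z^{-1}$. Put $J(z)=\sum J_az^{-a}$. For $\phi\in B((z^{-1}))[[{\bf s}]]$ define
\[
X_\phi=\CT\,\phi X(z),\qquad J_\phi=\CT\,\phi J(z),\qquad\bar\phi(z)=\phi(-z).
\]
From (\ref{eq:ope}) we get the commutation relations of $\widehat{\mathfrak{sl}}_2$, see \cite{LW}:
\begin{equation}\label{eq:comm}
[J_\mu,X_\phi]=2X_{\mu\phi}\quad(\mu\text{ odd}),\qquad
[X_\phi,X_\chi]=4\CT(\chi\,z\partial_z\bar\phi)-8J_{\bar\phi\chi}.
\end{equation}

Let $Y$ be one of these operators, or multiplication by an element of $B[[{\bf s}]]$. Each Taylor coefficient of $YH$ is a finite $B$-linear combination of Taylor coefficients of $H$. So $\delta_Y\gf=e^{-\gf}Ye^{\gf}$ defines a $B$-linear derivation $\delta_Y$ of $\cR$. We have
\begin{equation}\label{eq:delta}
[\delta_Y,\delta_{Y'}]=\delta_{[Y',Y]},\qquad\ev(\delta_YR)=P_R(YZ/Z)|_0 .
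\end{equation}

We next replace $\pi$ by $\zeta$. The numbers $e^{\pi c}$ might be algebraic over $\Bbbk(\pi)$, so we remove them by a linear map. Let $\Sigma$ be the finite set consisting of $0$, $\pm i$ and the exponents that appear in the $u_q$. Choose a $\Bbbk(\pi)$-linear map $\lambda:\bc\to\Bbbk(\pi)$ with $\lambda(1)=1$ and $\lambda(e^{\pi c})\neq0$ for $c\in\Sigma$. This is possible because $\Bbbk(\pi)$ is infinite. Identify $\Bbbk(\pi)$ with $\Bbbk(\zeta)\subset\Bbbk((\zeta^{-1}))$.

Let $K$ be any field containing $B$. For $u=\sum_{c\in\Sigma}\rho_c(z)e^{cz}$ with $\rho_c\in K((z^{-1}))$, put
\[
\tilde u=\sum_c\rho_c(\zeta+\epsilon)\,\lambda(e^{\pi c})\,e^{c\epsilon}\in K[[\epsilon]]((\zeta^{-1})).
\]
For example, $\sin z$ goes to $-\sin\epsilon$. The map $u\mapsto\tilde u$ is injective. Indeed, $\rho_c(\zeta+\epsilon)\lambda(e^{\pi c})$ lies in $K[\epsilon]((\zeta^{-1}))$, and the $e^{c\epsilon}$ are linearly independent over $K[\epsilon]$.

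By (\ref{eq:moments}), $\ci$ defines a $K((\zeta^{-1}))$-linear map $K[[\epsilon]]((\zeta^{-1}))\to K((\zeta^{-1}))$ that does not raise the degree in $\zeta$. We have $\ci[z^m]=\zeta^m+$ lower terms, so $\ci$ restricts to a bijection $K((z^{-1}))\to K((\zeta^{-1}))$. Define $\Pi H\in K((z^{-1}))$ by
\[
\ci[\Pi H]=\ci[H].
\]
The map $\Pi$ is the identity on $K((z^{-1}))$, does not raise degree, and is defined over $B$.

Expand $z^m=\zeta^m\sum_k\binom mk(\epsilon/\zeta)^k$ and solve the triangular system for $\Pi$. This gives
\[
2\Pi(\tilde uz^m)=\sum_{l\leq l_0}\gamma_l(m)z^{m+l},
\]
with each $\gamma_l$ a polynomial in $m$. Put $\beta_u(z,j)=\sum_l\gamma_l(-1-j-l)z^l$. Each coefficient of $\beta_u$ is a polynomial in $j$, and $\beta_u$ is characterised by
\begin{equation}\label{eq:beta}
\Res\,z^j\beta_u(z,j)H=2\Res\,z^j\,\Pi(\tilde uH),\qquad H\in K((z^{-1})),\ j\in\bz .
\end{equation}

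\begin{lemma}\label{le:beta}
The map $u\mapsto\beta_u$ is $K((z^{-1}))$-linear and injective. The series $\beta_u$ has degree at most one in $j$ if and only if $u=A\sin z+\rho$ has sine type, and then $\beta_u=2\rho-\hbar jA/z^2$.
\end{lemma}

\begin{proof}
Linearity is clear from (\ref{eq:beta}). If $u=A\sin z+\rho$, then (\ref{eq:parts}) gives $2\Pi(\tilde uH)=\hbar(AH/z)'+2\rho H$, and hence the stated formula. Every series of degree at most one in $j$ arises in this way, so only injectivity remains.

Suppose that $\beta_u=0$. Then $\ci[\tilde uz^m]=0$ for all $m\geq0$, and so $\ci[\tilde u\epsilon^m]=0$ for all $m\geq0$. Give $\epsilon$ weight $1$ and $\zeta^{-1}$ weight $2$. If $\tilde u\neq0$, its part of lowest weight is a non-zero polynomial in $\epsilon$ over $K(\zeta)$. By (\ref{eq:moments}), this polynomial is orthogonal to all polynomials for the Gaussian of variance $\nu$. That is impossible, as one sees by pairing it with the Hermite polynomial of the same degree. So $\tilde u=0$, and $u=0$.
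\end{proof}

\begin{lemma}\label{le:key}
There are series $\phi_j\in B((z^{-1}))[[{\bf s}]]$, for $j\in\bz$, of the form
\[
\phi_j=z^j\Big(1+\sum_qs_q\beta_{u_q}(z,j)\Big)+O({\bf s}^2),
\]
with the following property. If $\mathfrak g$ is the Lie algebra over $B$ generated by the $X_{\phi_j}$, then $\delta_Y\cn\subset\ker\ev$ for every $Y\in\mathfrak g$.
\end{lemma}

\begin{proof}
Apply $\lambda$ to each coefficient of $\exp(2\sum s_qu_q(\pi+\epsilon))$, as a series in ${\bf s}$ and $\epsilon$, and call the result $E$. The coefficient in $E$ of a monomial in ${\bf s}$ is a finite sum of terms $\rho(z)\lambda(e^{\pi c})e^{c\epsilon}$, with $\rho$ a Laurent polynomial. So it lies in $\Bbbk[[\epsilon]]((\zeta^{-1}))$. Moreover $E=1+2\sum s_q\tilde u_q+O({\bf s}^2)$. Put
\[
\phi_j=\sum_mz^{-m-1}\Res\,z^j\,\Pi(Ez^m).
\]
For each monomial in ${\bf s}$, the residue vanishes when $m\ll0$. Hence $\phi_j$ lies in $B((z^{-1}))[[{\bf s}]]$, and $\Res\,\phi_jH=\Res\,z^j\Pi(EH)$ for all $H$. By (\ref{eq:beta}), $\phi_j$ has the stated form.

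Let $R\in\cn$. Since $\Delta$ is a derivation, Lemma~\ref{le:instanton} gives $P_R\Psi|_0=0$. The coefficient of each power of $\hbar$ in this identity is a finite $\Bbbk[\pi^{\pm1}]$-linear combination of numbers $e^{\pi c}$. Applying $\lambda$ gives
\[
\ci\big[P_R(EG/z)|_0\big]=0 .
\]
All the series here lie in $\Bbbk[[\hbar,\zeta^{-1},\epsilon]][\hbar^{-1},\zeta]$. By (\ref{eq:moments}), the identity may therefore be read in $\bk((\zeta^{-1}))$ as well as order by order in $\hbar$. So $\Pi(P_R(EG/z)|_0)=0$. For $Y=X_{\phi_j}$ we deduce from (\ref{eq:delta}) that
\[
\ev(\delta_YR)=P_R\big(\Res\,\phi_jG/z\big)\big|_0=\Res\,z^j\,\Pi\big(P_R(EG/z)|_0\big)=0 .
\]
Since $\ker\ev\subset\cn$, the property passes to commutators.
\end{proof}

\subsection{Commutators.}
Write $\odd(\cdot)$ for the part that is odd in $z$. For $j,m\in\bz$ put
\[
\mu_{j,m}=\odd\big((-1)^j\bar\phi_j\,\phi_{m-j}\big),
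\]
and let $\Lambda$ be the additive group generated by these series. By (\ref{eq:comm}), for each $\mu\in\Lambda$ the Lie algebra $\mathfrak g$ contains $J_\mu$ plus an element of $B[[{\bf s}]]$. At ${\bf s}=0$ we have $\mu_{j,m}=\odd(z^m)$. So the subgroup $\Lambda_0$ generated by the differences $\mu_{j,m}-\mu_{0,m}$ consists of series that vanish at ${\bf s}=0$.

For $u=\sum b_qu_q$ with $b_q\in K((z^{-2}))$, put $d\mu(u)=\sum b_q\,\partial\mu/\partial s_q|_{{\bf s}=0}$. This depends only on $u$, because
\begin{equation}\label{eq:dmu}
d\mu_{j,m}(u)=\odd\big(z^m\beta_u(-z,j)+z^m\beta_u(z,m-j)\big).
\end{equation}

\begin{lemma}\label{le:rigid}
If the degree of $d\mu(u)$ in $z$ is bounded above as $\mu$ ranges over $\Lambda_0$, then $u$ has sine type. Conversely, if $u=A\sin z+\rho$, then
\[
d\mu_{j,m}(u)=-\hbar m\odd(z^{m-2}A),
\]
and so $d\mu(u)=0$ for all $\mu\in\Lambda_0$.
\end{lemma}

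\begin{proof}
Write $\beta_u=\sum_l\eta_l(j)z^l$ and fix $l$. Take $m$ large with $m+l$ odd. By hypothesis, the coefficient of $z^{m+l}$ in (\ref{eq:dmu}) does not depend on $j$. This coefficient is the polynomial $(-1)^l\eta_l(j)+\eta_l(m-j)$. So $\eta_l'(m-j)=(-1)^l\eta_l'(j)$ for infinitely many $m$, and $\eta_l'$ is constant. By Lemma~\ref{le:beta}, $u$ has sine type.

For the converse, $A$ is even and $\rho$ is odd, because $u$ is odd. Substitute $\beta_u=2\rho-\hbar jA/z^2$ into (\ref{eq:dmu}).
\end{proof}

\begin{lemma}\label{le:coeff}
If $P\in B[D_1,D_3,\dots]$ and $P\gf|_0\in\cn$, then $P=0$.
\end{lemma}

\begin{proof}
Only ${\bf s}=0$ is involved, and there $\phi_j=z^j$. Put $\delta(z)=\sum_jz^{-j}\delta_{X_{z^j}}$. By Lemma~\ref{le:key}, for every $N\geq1$,
\begin{equation}\label{eq:soliton}
\ev\big(\delta(z_1)\cdots\delta(z_N)P\gf|_0\big)=0 .
\end{equation}
Since $\gf=\log e^{\gf}$, we have
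\[
\delta(z_1)\cdots\delta(z_N)\gf=\sum_{\sigma}(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{I\in\sigma}e^{-\gf}\Big(\prod_{l\in I}X(z_l)\Big)e^{\gf}.
\]
Here $\sigma$ runs over the set partitions of $\{1,\dots,N\}$, and the operators are multiplied in decreasing order of $l$. By (\ref{eq:ope}), this equals $\exp(2\sum_{a,l}T_az_l^a)$ times the sum of
\[
C_N=\sum_\sigma(-1)^{|\sigma|-1}(|\sigma|-1)!\prod_{I\in\sigma}\ \prod_{l<l'\in I}\Big(\frac{z_l-z_{l'}}{z_l+z_{l'}}\Big)^2
\]
and terms of negative total degree in the $z_l$. All rational functions are expanded for $|z_N|\gg\dots\gg|z_1|$. The function $C_N$ is homogeneous of degree $0$. It is non-zero, since it equals $(-1)^{N-1}(N-1)!$ at $z_1=\dots=z_N$.

Suppose that $P\neq0$. Give $D_a$ weight $a$, and let $P_{\rm top}$ be the part of $P$ of highest weight. The terms of highest total degree in (\ref{eq:soliton}) give
\[
C_N\cdot P_{\rm top}\Big(2\sum_lz_l,\ 2\sum_lz_l^3,\ \dots\Big)=0 .
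\]
For large $N$ the power sums that occur are algebraically independent. So $P_{\rm top}=0$, a contradiction.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{th:linear}]
Suppose that the sum in (ii) vanishes for infinitely many $g$. Adding $j$ copies of the label $(i,1)$ to a multiset with $n$ labels multiplies its special value by $(2g-2+n)\cdots(2g-3+n+j)$. For $j\geq0$ these polynomials form a basis of $\bc[g]$. So we obtain a relation
\begin{equation}\label{eq:rel}
\sum_{M,h}b_{M,h}\,v_{g-h}[M]=0\quad\text{for infinitely many }g.
\end{equation}
Here the $b_{M,h}$ are constants, not all zero, and no $M$ contains $(i,0)$ or $(i,2)$.

The $b_{M,h}$, the lengths in the labels and $i$ generate a finitely generated field. Embed this field in $\bc$ by sending a transcendence basis to numbers that are algebraically independent over $\bq(\pi)$. By Lindemann's theorem, $\pi$ is transcendental over the image $\Bbbk$. As the $v_{g,n}$ have rational coefficients, the embedding takes (\ref{eq:rel}) to a relation of the same form over $\Bbbk$.

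Let the $u_q$ be the series $e_{c,k}$ with $c\neq0$ that occur in this relation. Put
\[
D_M=\prod_{(c,k)\in M}D_{e_{c,k}},\qquad P=\sum_{M,h}b_{M,h}\,\hbar^{2h-|M|}D_M .
\]
Then $P$ is a non-zero polynomial over $B$ in the $\partial/\partial s_q$ and the $D_a$. The series $PF|_0$ is even and tame. For large $g$, its coefficient of $\hbar^{2g-2}$ is the left side of (\ref{eq:rel}). So its asymptotic expansion vanishes, that is, $P\gf|_0\in\cn$.

For $\mu=\sum\mu_az^a\in\Lambda$, put $\mathcal D_\mu=\sum_{a>0}\mu_aD_a$, and choose $Y\in\mathfrak g$ in $J_\mu+B[[{\bf s}]]$. Then $\delta_Y\gf$ is $\mathcal D_\mu\gf$ plus a series with coefficients in $B$. Since $B\subset\cn$, Lemma~\ref{le:key} gives $P\mathcal D_\mu\gf|_0\in\cn$. This is again a $B$-linear combination of finitely many $y_\alpha$, so we can repeat the argument. Thus
\[
P\mathcal D_\mu^{\,d}\,\gf|_0\in\cn\quad\text{for all }d\geq0 .
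\]

Let $d$ be the degree of $P$ in the $\partial/\partial s_q$, and let $P_d(\partial/\partial{\bf s};D)$ be its part of that degree. By Lemma~\ref{le:coeff}, $d\geq1$. Let $\Lambda_-\supset\Lambda_0$ be the group of those $\mu\in\Lambda$ whose value at ${\bf s}=0$ contains no positive power of $z$. Take indeterminates $x=(x_1,x_3,\dots)$, put $K=\Bbbk(\hbar,x)$, and define $\xi_\mu(x)\in K^r$ by
\[
\xi_\mu(x)_q=\sum_{a>0}x_a\,[z^a]\,d\mu(u_q).
\]
For $\mu\in\Lambda_-$ the operator $\mathcal D_\mu$ vanishes at ${\bf s}=0$, and so
\[
P\mathcal D_\mu^{\,d}\,\gf|_0=d!\,P_d(\xi_\mu(D);D)\,\gf|_0 .
\]
Lemma~\ref{le:coeff} now gives $P_d(\xi_\mu(x);x)=0$. So the non-zero polynomial $P_d(\,\cdot\,;x)$ vanishes on the subgroup $\{\xi_\mu\mid\mu\in\Lambda_-\}$ of $K^r$. A subgroup that spans $K^r$ is Zariski dense, so this one does not span. Hence there is $u=\sum b_qu_q\neq0$, with $b_q\in K$, such that
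\begin{equation}\label{eq:orth}
\sum_{a>0}x_a\,[z^a]\,d\mu(u)=0\quad\text{for all }\mu\in\Lambda_- .
\end{equation}

Choose $N$ so that the $b_q$ involve only the $x_a$ with $a\leq N$. The same is then true of the coefficients of $d\mu(u)$, so (\ref{eq:orth}) forces $\deg d\mu(u)\leq N$. By Lemmas~\ref{le:rigid} and~\ref{le:sine}, $u=A\sin z$ for an even polynomial $A$, and the label $(i,\deg A)$ occurs. The labels $(i,0)$ and $(i,2)$ were excluded, so $\deg A\geq4$.

Put $m=3-\deg A$, which is negative and odd. Then $\mu_{0,m}\in\Lambda_-$, and $d\mu_{0,m}(u)=-\hbar mz^{m-2}A$ has degree exactly one. This contradicts (\ref{eq:orth}), and proves (ii). The last statement of the theorem follows from (i) and (ii).
\end{proof}

\section{Use of the relations}\label{sec:use}

\subsection{Recursion in fixed genus.}
We return to the variables $L_j$. Do and Norbury used (\ref{eq:string}) and (\ref{eq:dilaton}) to compute $V_{g,n+1}$ from $V_{g,n}$ when $g\leq1$. Their degree argument also gives the exact range of the complete set of relations; compare \cite{Joh}.

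Put $w_j=L_j^2+4\pi^2$, and let $U_j$ be the part of $V_{g,n+1}$ of degree at most two in $w_j$. By (\ref{eq:string})--(\ref{eq:second}),
\[
U_{n+1}=\Big(\sum_{j=1}^n\partial_j^{-1}+\frac{w_{n+1}}2(2g-2+n)+\frac{w_{n+1}^2}{32\pi^2}(6g-6+2n-\mathcal E)\Big)V_{g,n},
\]
and the other $U_j$ follow by symmetry. Let $\tau_j$ delete the terms of degree at most two in $w_j$. A telescoping sum gives
\[
V_{g,n+1}=\sum_{j=1}^{n+1}\tau_1\cdots\tau_{j-1}U_j+\tau_1\cdots\tau_{n+1}V_{g,n+1}.
\]
By Theorem~\ref{th:mirz}, the last term vanishes exactly when $3g-2+n<3(n+1)$. So the sum over $j$ computes $V_{g,n+1}$ from $V_{g,n}$, with all its derivatives at $2\pi i$, if and only if $3g\leq2n+4$. For example, $V_{2,1}$ gives every $V_{2,n}$.

\subsection{Higher derivatives.}
For fixed $n$ the range above contains only finitely many $g$. The following answers the question of Do and Norbury for formulae that are uniform in the genus.

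\begin{corollary}
Let $n,k\geq0$ and $c\in\bc$, with $k$ even if $c=0$. Suppose that
\[
\frac{\partial^kV_{g,n+1}}{\partial L_{n+1}^k}({\bf L},c)=\mathcal O\,V_{g,n}({\bf L})
\]
for infinitely many $g$, where $\mathcal O$ is a polynomial in the operators $L_j^2$, $\partial_j$, $\partial_j^{-1}$ with coefficients in $\bc(g)$. Then $c=\pm2\pi i$ and $k\leq2$.
\end{corollary}

\begin{proof}
Suppose not. Set ${\bf L}=0$ and clear denominators. The term of highest order on the left is a non-zero multiple of a reduced special value with $n+1$ labels. Every other term is either a different reduced value, or reduces to values with at most $n$ labels. This contradicts Theorem~\ref{th:linear}(ii).
\end{proof}

Theorem~\ref{th:nonlinear} shows that, already for one boundary, the derivatives of odd order $3,5,\dots$ have no non-linear formula in terms of the remaining series listed there.

\begin{proof}[Proof of Theorem~\ref{th:nonlinear}]
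Use the variables $\ell_j$ again, and put $\hbar^2=(2\pi)^6t$. The series attached to $M$ is a non-zero constant times $\hbar^{2-|M|}D_MF|_0$, plus a Laurent polynomial. By the last equation in (\ref{eq:three}), it suffices to prove that the series $D_S^jD_MF|_0$, for $j\geq0$, are algebraically independent over $\bc(\hbar)$.

Suppose not. As in the proof of Theorem~\ref{th:linear}, we may assume that the relation is defined over a field $\Bbbk$ as in Section~\ref{sec:proof}. Take $u_1=S$. Let $u_2,\dots,u_{r'}$ be the series $e_{c,0}$ with $c\neq0$ that occur, and let $u_{r'+1},\dots,u_r$ be the other series $e_{c,k}$ with $c\neq0$ that occur.

Among the non-zero $R\in\ker\ev$ that involve only the Taylor coefficients in question, choose one of least degree. Then $P=P_R$ is non-zero. Let $d$ be its degree in the variables $\xi_q=\partial/\partial s_q$. Its part of that degree has the form
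\[
P_d(\xi;D)=Q(\xi_1,\dots,\xi_{r'};D_1)+\xi_1^{d-1}\sum_{q>r'}b_q\xi_q+\xi_1^d\sum_{a\geq3}b_a'D_a ,
\]
with coefficients in $\bk$. The middle term is absent if $d=0$. By Lemma~\ref{le:key} and (\ref{eq:delta}), $P(YZ/Z)|_0=0$ for every $Y\in\mathfrak g$.

Let $\mu\in\Lambda_0$. By (\ref{eq:comm}), $\mathfrak g$ contains $X_{\mu^d\phi_l}$ for every $l$, and
\begin{align*}
X_{\mu^d\phi_l}&=\CT\big(z^l\mu^dX(z)\big)+O({\bf s}^{d+1}),\\
[X_{\phi_j},X_{\mu^d\phi_{l-j}}]&=4(-1)^j\CT\big(z^l\mu^d(j-2J(z))\big)+O({\bf s}^{d+1}).
\end{align*}
Use these operators as $Y$, for all $l$ and for $j=0,1$. We obtain
\[
P_d\big(d\mu(u_1),\dots,d\mu(u_r);D\big)H\big|_0=0\qquad\text{for }H=1,\ \ J(z)Z/Z,\ \ G .
\]

Let $\mathcal U$ be the span of the $u_q$ over $\bk((z^{-2}))$, modulo its elements of sine type. By Lemma~\ref{le:rigid}, the maps $z^{-1}d\mu$ with $\mu\in\Lambda_0$ are linear forms on $\mathcal U$ with no common kernel. They form a group that spans the dual of $\mathcal U$, so they are Zariski dense in it. Hence, for the same three series $H$,
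\begin{equation}\label{eq:sym}
P_d(u_1,\dots,u_r;D)H\big|_0=0\quad\text{in }\operatorname{Sym}^d\mathcal U\otimes\bk((z^{-1})).
\end{equation}
The elements $u_1,\dots,u_{r'}$ are linearly independent in $\mathcal U$, since $u_1\equiv-z\cos z$ and the others have distinct exponents different from $0$ and $\pm i$.

First take $H=1$, assuming that $d\geq1$. Then (\ref{eq:sym}) reads
\[
Q(u_1,\dots,u_{r'};0)+u_1^{d-1}\sum_{q>r'}b_qu_q=0 .
\]
So $\xi_1^{d-1}$ divides $Q(\xi;0)$, and the quotient is $\sum_{q\leq r'}b_q\xi_q$ for some $b_q\in\bk$. It follows that $\sum_{q\leq r}b_qu_q$ has sine type. No $u_q$ has a label $(i,2m)$ with $m\geq0$, so all the $b_q$ vanish by Lemma~\ref{le:sine}.

Next take $H=J(z)Z/Z=\sum_{a>0}(aT_az^a+z^{-a}D_aF)$. For $a\geq3$, the coefficient of $u_1^dz^a$ in (\ref{eq:sym}) is $ab_a'$. So $b_a'=0$.

Finally take $H=G$. The series $D_1^kG|_0=(2z)^k+\text{lower terms}$ are linearly independent over $\bk$, so (\ref{eq:sym}) gives $Q=0$. Thus $P_d=0$, a contradiction.
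\end{proof}

The labels excluded in Theorem~\ref{th:nonlinear}(b) cannot be added. The label $(2\pi i,1)$ is eliminated by (\ref{eq:dilaton}). The label $(2\pi i,2m)$ is eliminated by $\cl_{m-1}Z=0$ at $f=0$, together with the KdV hierarchy, which expresses each $D_aD_bF$ as a polynomial in the $D_1^kF$. For general special values with two or more labels, the KdV hierarchy gives further non-linear relations. We have not classified these.

\end{document}
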